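\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\X{\mathcal{X}}
\def\eps{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The cone of sums of squares has no simple description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the degree of a description of the cone of sums of squares (s.o.s.) of degree at most $2d$ in $n$ variables must be, when the description involves only the coefficients. The least possible degree, and also the degree of the algebraic boundary of the cone, is $2^{\Theta(n^{2d})}$ for each fixed $d\geq2$, and $d^{\Theta(d^n)}$ for each fixed $n\geq3$. Outside Hilbert's cases both are $\exp(N^{1+o(1)})$, uniformly in $n$ and $d$, where $N$ is the number of coefficients. For the cone of nonnegative polynomials they are only $d^{O(n)}$.
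\end{abstract}

\maketitle

\section{Introduction}

A polynomial belongs to the cone $\Sigma$ of sums of squares (s.o.s.) of degree at most $2d$ in $n$ variables exactly when it has a positive semidefinite Gram matrix. This criterion uses additional variables. Lasserre \cite{lasserre} observed that no simple criterion in the coefficients alone was known. He expected that quantifier elimination would not give one, and so turned to explicit polyhedral subcones of $\Sigma$.

The obstruction to a simple criterion is the \emph{algebraic boundary} of $\Sigma$, that is, the Zariski closure of its boundary. For the cone of nonnegative polynomials this hypersurface is the discriminant, of degree $(n+1)(2d-1)^n$; see Nie \cite{nie}. The two cones coincide in Hilbert's cases $n=1$, $d=1$ and $n=d=2$. In the next two cases, $(n,d)=(2,3)$ and $(3,2)$, Blekherman et al.\ \cite{bhors} found exactly one more component, of degree $83200$ and $38475$ respectively. Blekherman and Sinn \cite{bs} studied the components for $n=2$. For projections of \emph{generic} spectrahedra the degrees are known from Nie, Ranestad and Sturmfels \cite{nrs} and Sinn and Sturmfels \cite{ss}, and Fawzi and Safey El Din \cite{fs} give a general upper bound. These results give no lower bound for $\Sigma$, which is far from generic: for $n=1$ the degree is just $4d-2$. To our knowledge, no lower bound growing faster than the degree of the discriminant was available.

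We show that outside Hilbert's cases the algebraic boundary of $\Sigma$ has an irreducible component whose degree is essentially exponential in the \emph{number of coefficients}. Every description of $\Sigma$ without additional variables contains a multiple of its equation. Our lower and upper bounds agree up to a constant factor in the exponent for each fixed $d\geq2$ and for each fixed $n\geq3$. For instance, s.o.s.\ quartics require degree $2^{\Theta(n^4)}$, whereas nonnegative quartics require only $2^{\Theta(n)}$. For $n=2$, a factor $\log d$ in the exponent remains undetermined.

\section{The degree of a description}

Let $\R[X]_{2d}$ be the space of polynomials $f=\sum_\gamma f_\gamma X^\gamma$ of degree at most $2d$ in $X=(X_1,\ldots,X_n)$. When convenient we regard them as forms in $n+1$ variables. Put
\[N:=\binom{n+2d}{n},\qquad M:=\binom{n+d}{n}.\]
Then $\Sigma\subset\R[X]_{2d}=\R^N$ is a closed convex semialgebraic cone with nonempty interior. We write $|\cdot|$ for the Euclidean (for matrices, Frobenius) norm, $\|\cdot\|$ for the operator norm, and $\A$ for the field of real algebraic numbers.

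A \emph{description} of $\Sigma$ is a finite Boolean combination of sign conditions on nonzero real polynomials in $(f_\gamma)$ which holds exactly on $\Sigma$. Its degree is the largest degree of these polynomials; their number is not restricted. Let $P_1,\ldots,P_l$ be the irreducible real polynomials, up to scalars, whose zero sets meet $\partial\Sigma$ in dimension $N-1$. They are irreducible over $\C$. Their zero sets cover $\partial\Sigma$, because $\partial\Sigma$ has dimension $N-1$ at each of its points. Define
\[\Delta:=\max_i\deg P_i,\qquad D:=\sum_i\deg P_i,\]
and let $\Delta^*$ be the least degree of a description. Thus $D$ is the degree of the algebraic boundary.

\begin{remark}\label{rem1}
At each point of $\partial\Sigma$, some polynomial of any given description vanishes. Hence each $P_i$ divides one of them, and $\Delta^*\geq\Delta$. As $\Sigma$ has a description over $\Q$, we may take the $P_i$ with coefficients in $\A$.
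\end{remark}

Our lower bounds come from limits of sections of $\Sigma$. Call a closed convex set $K\subset\R^N$ with nonempty interior \emph{admissible} if $\partial K$ is covered by the zero sets of finitely many nonzero polynomials over $\A$, each of degree at most $\Delta$. So $\Sigma$ is admissible. Given affine maps $A_\eps:\R^m\to\R^N$, call $u\in\R^m$ a \emph{transition point} if every neighborhood of $u$ contains points $u_+,u_-$ such that $A_\eps(u_+)\in K$ and $A_\eps(u_-)\notin K$ for all small $\eps>0$.

\begin{lemma}\label{transfer}
Let $K$ be admissible, let $\A\subset\F\subset\R$ be a field, and let the coefficients of $A_\eps$ lie in $\F[\eps,\eps^{-1}]$. Then the transition points are covered by the zero sets of finitely many nonzero polynomials over $\F$, each of degree at most $\Delta$. In particular, if $m=1$ and $s_0$ is a transition point, then
\begin{equation}\label{key}
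\Delta\,\geq\,[\F(s_0):\F].
\end{equation}
\end{lemma}

We use two degenerations of $\Sigma$. For $\X\subset\R^{n+1}$, let $I_e$ be the space of forms of degree $e$ vanishing on $\X$. Then $\Sigma(\X):=\Sigma+I_{2d}$ consists of the forms that agree on $\X$ with an s.o.s. Next, let $\Lambda:=\{\alpha\in\N^n:\sum_i\alpha_i\leq d\}$. Call $(\alpha,\beta)\in\Lambda^2$ \emph{short} if $|\alpha-\beta|$ is minimal among the pairs with the same sum. Let $\Sigma_0$ be the set of $f$ for which there are Euclidean vectors $(v_\alpha)_{\alpha\in\Lambda}$ with
\begin{equation}\label{short}
f_\gamma\,=\sum_{(\alpha,\beta)\text{ short},\ \alpha+\beta=\gamma}\langle v_\alpha,v_\beta\rangle\qquad\text{for all }\gamma.
\end{equation}
This is a toric limit of $\Sigma$, related to the tropical limits studied in \cite{brsvy}.

\begin{lemma}\label{degen}
{\rm (a)} If $I_d$ has a rational basis and $I_{2d}$ is spanned by the products of $I_d$ with forms of degree $d$, then $\Sigma(\X)$ is admissible.

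{\rm (b)} $\Sigma_0$ is admissible.
\end{lemma}

Both lemmas are proved in \S\ref{proof-lemmas}.

\subsection{Bounds on the degree}
From now on $n,d\geq2$ and $(n,d)\neq(2,2)$. The first result is uniform in $n$ and $d$.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that
\begin{eqnarray}
\label{upper}\log D&\leq&N\,\log(11M^2/N),\\
\label{low1}\log\Delta&\geq&c\,N/9^n,\\
\label{low2}\log\Delta&\geq&\frac{c\,N}{d\,(1+d/n)^{33}}.
\end{eqnarray}
\end{theorem}

The proof is in \S\ref{proof-th1}. A monomial of degree $2d$ has at most $\binom{2d}{d}$ divisors of degree $d$, so $M^2/N\leq4^d$. Hence (\ref{upper}) and (\ref{low2}) match when $d$ is fixed. When $n$ is fixed, (\ref{upper}) exceeds (\ref{low1}) by a factor of order $\log d$. The second result shows that this factor is really present when $n\geq3$.

\begin{theorem}\label{th2}
For each $n\geq3$ there is $c_n>0$ such that $\log\Delta\geq c_n\,d^n\log d$ for all $d\geq2$.
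\end{theorem}

The proof is in \S\ref{proof-th2}.

\begin{corollary}\label{coro}
Let $\delta$ be any one of $\Delta$, $D$, $\Delta^*$.

{\rm (a)} For fixed $d\geq2$, $\log\delta=\Theta(n^{2d})$.

{\rm (b)} For fixed $n\geq3$, $\log\delta=\Theta(d^n\log d)$.

{\rm (c)} For $n=2$, $\log\delta$ is $\Omega(d^2)$ and $O(d^2\log d)$.

{\rm (d)} Uniformly in $(n,d)$, $\;Ne^{-O(\sqrt{\log N})}\leq\log\delta\leq O(N\log N)$.
\end{corollary}

\begin{proof}
One block of $k$ quantified variables can be eliminated from a formula of degree $e\geq2$ using polynomials of degree $e^{O(k)}$; see Basu et al.\ \cite{bpr}. Membership in $\Sigma$ is expressed by an existential formula of degree $2$ in the $M^2$ entries of a factor of a Gram matrix. By duality it is also expressed by a universal formula of degree $M$ in $N$ moments, since semidefiniteness of the moment matrix is a sign condition on the coefficients of its characteristic polynomial. So $\log\Delta^*=O(\min[M^2,N\log M])$. With Remark \ref{rem1} and Theorems \ref{th1} and \ref{th2}, this gives (a), (b), (c) and the upper bound in (d).

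Let $j:=\min[n,\lceil\log d\rceil]$. By (\ref{low1})--(\ref{low2}), $\log\Delta\geq Ne^{-O(j)}$. As $N\geq(2d/j)^j\geq e^{j^2/2}$, (d) follows.
\end{proof}

\begin{remark}
Suppose $K\subset\Sigma$ is described by polynomials of degree less than $\Delta$, as are the subcones in \cite{lasserre}, and let $\deg P_i=\Delta$. At almost every point of $\partial\Sigma\cap\{P_i=0\}$ none of these polynomials vanishes. So $K$ misses a whole neighborhood of such a point.
\end{remark}

\section{Proofs}

We use two standard facts. The first is B\'ezout's inequality \cite{heintz}: the degrees of the irreducible components of $Z\cap\{g_1=\cdots=g_j=0\}$ add up to at most $\deg Z\,\prod_i\deg g_i$.

For the second, let $Z$ be an irreducible complex variety defined over $\Q$. Call a real point $z\in Z$ \emph{generic} if it lies on no proper subvariety defined over $\A$. Such points are dense among the smooth real points. Let $\pi:Z\to\C^{\dim Z}$ be a dominant morphism over $\Q$. Then $\pi$ is a local isomorphism at a generic $z$, and $[\A(z):\A(\pi(z))]=\deg\pi$. If $z_1,\ldots,z_j$ generate this extension, then by the primitive element theorem so does $\sum_i\lambda_iz_i$, for a set of $\lambda\in\Q^j$ which is dense in $\R^j$.

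\subsection{Proof of Lemmas \ref{transfer} and \ref{degen}}\label{proof-lemmas}
For Lemma \ref{transfer}, let $Q=\prod_iQ_i$ be the product of the polynomials covering $\partial K$. Choose a rational $v\in K$ with $Q(v)\neq0$, and put $A_{\eps,\eta}:=(1-\eta)A_\eps+\eta v$. The expression $Q(A_{\eps,\eta}(u))$ is not identically zero, as $\eta=1$ shows. Write it as
\[\eta^a\left[\eps^b\big(Q^*(u)+\eps R_1(u,\eps)\big)+\eta R_2(u,\eps,\eps^{-1},\eta)\right],\]
with polynomials $Q^*\neq0$, $R_1$, $R_2$ over $\F$. Lowest terms multiply, so $Q^*=\prod_iQ_i^*$ with $\deg Q_i^*\leq\deg Q_i\leq\Delta$.

Suppose $Q^*$ has no zero on a closed ball centered at a transition point, and take $u_\pm$ in this ball. Choose first $\eps$ and then $\eta$ small and positive. Then $Q\circ A_{\eps,\eta}$ has no zero on the ball. Also $A_{\eps,\eta}(u_+)\in K$ as $K$ is convex, and $A_{\eps,\eta}(u_-)\notin K$ as $K$ is closed. So the image of the segment $[u_+,u_-]$ meets $\partial K$, a contradiction. Hence $Q^*$ vanishes at all transition points.

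For Lemma \ref{degen}, it suffices to show that the cone is closed, and to find maps $A_\eps$ over $\Q$ which, for small $\eps$, send each interior point into $\Sigma$ and each exterior point outside $\Sigma$. Every boundary point is then a transition point.

(a) Let $(g,h)$ be a rational basis of the forms of degree $d$, with $g$ a basis of $I_d$. The map $G\mapsto h^TGh$ is onto $\R[X]_{2d}/I_{2d}$ and annihilates no nonzero $G\succeq0$. So $\Sigma(\X)$ is closed. By the hypothesis on $I_{2d}$, each interior point $f$ has a symmetric Gram matrix in the basis $(g,h)$ whose $hh$ block is positive definite. Then $A_\eps(f):=f+\eps^{-1}|g|^2\in\Sigma$ for small $\eps$. If $f\notin\Sigma(\X)$, then $A_\eps(f)\notin\Sigma$.

(b) Let $w(\gamma)$ be the minimum of $|\alpha|^2+|\beta|^2$ over $(\alpha,\beta)\in\Lambda^2$ with $\alpha+\beta=\gamma$. It is attained exactly at the short pairs. Put $A_\eps(f)_\gamma:=\eps^{w(\gamma)}f_\gamma$. Rescaling Gram matrices shows that $A_\eps(f)\in\Sigma$ if and only if $f=\pi_\eps(G)$ for some $G\succeq0$, where
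\[\pi_\eps(G)_\gamma:=\sum_{\alpha+\beta=\gamma}\eps^{|\alpha|^2+|\beta|^2-w(\gamma)}\,G_{\alpha\beta}.\]
The map $\pi_0$ is onto and sends the semidefinite cone to $\Sigma_0$. So an interior point of $\Sigma_0$ is $\pi_0(G)$ with $G\succ0$, and therefore is $\pi_\eps(G_\eps)$ with $G_\eps\succ0$ for small $\eps$. For $G\succeq0$ one has $\sum_\alpha\pi_\eps(G)_{2\alpha}=(1+O(\eps))\tr G$. By compactness, $\Sigma_0$ is closed and contains every $f$ for which $A_\eps(f)\in\Sigma$ along a sequence $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{th1}}\label{proof-th1}
We treat the three inequalities in turn.

\medskip\noindent
$\bullet$ \emph{The bound (\ref{upper}).} We count critical points, as in \cite{nrs,fs}. Let $v=(X^\alpha)_{\alpha\in\Lambda}$, let $\psi(B):=v^TBB^Tv$ for $B$ of size $M\times M$, and let $M_d(y)=(y_{\alpha+\beta})_{\alpha,\beta\in\Lambda}$ be the moment matrix. If $f\in\partial\Sigma$, a Gram matrix and a supporting functional give a solution of
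\begin{equation}\label{kkt}
f=\psi(B),\qquad M_d(y)B=0,\qquad\tr M_d(y)=1.
\end{equation}
Let $W\subset\C^N$ be the constructible set of $f$ for which (\ref{kkt}) has a complex solution. In any solution, $y\neq0$ annihilates the image of $d\psi_B$. So $W$ consists of critical values of $\psi$, and $\dim W\leq N-1$. As $W\supset\partial\Sigma$, it contains a dense open subset of each hypersurface $\{P_i=0\}$.

A general line $f=f'+sf''$ therefore meets $W$ in a finite set of at least $D$ points. On this line, the solution set of (\ref{kkt}) in $((B,s),y)\in\C^{M^2+1}\times\C^{N-1}$ has at least $D$ components. In the Segre embedding it is cut out by $N$ quadrics and $M^2$ hyperplanes. Since $N\leq M^2$,
\[D\,\leq\,2^N\binom{M^2+N}{N-1}\,\leq\,(4eM^2/N)^N\,\leq\,(11M^2/N)^N.\]

\medskip\noindent
$\bullet$ \emph{The bound (\ref{low1}).} We use Blekherman's description \cite{blekherman} of s.o.s.\ on a finite set with one Cayley--Bacharach relation, and count conjugates as for the $k$-ellipse \cite{nps}.

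Write $d+1=a_1+\cdots+a_n$ with integers $a_i\geq0$ as equal as possible. Outside Hilbert's cases $a_i\leq d-1$. Let $\X$ be the grid $\prod_i\{0,\ldots,a_i\}$ in the affine chart $\R^n$. It has $T\geq8$ points, and
\[T\,\geq\,\max[1,d/n]^n\,\geq\,\big((1+2d/n)/3\big)^n\,\geq\,N/9^n.\]
Division by the polynomials $\prod_{j=0}^{a_i}(X_i-j)$, which have degree at most $d$, shows that Lemma \ref{degen}(a) applies. Every function on $\X$ is the restriction of a polynomial of degree at most $d+1$. The restrictions of those of degree at most $d$ form the hyperplane
\[\sum_{p\in\X}c_p\,h(p)=0,\qquad c_p:=\prod_i(-1)^{p_i}\binom{a_i}{p_i}.\]
Thus $f\in\Sigma(\X)$ if and only if there are vectors $v_p$ with $|v_p|^2=c_p^2f(p)$ and $\sum_pv_p=0$.

Take algebraically independent $u_p>0$ for $p\neq0$, and let $\F:=\A(u)$. By interpolation, choose $f_s$ affine in $s$ over $\F$, with $f_s(0)=s$ and $c_p^2f_s(p)=u_p$ for $p\neq0$. The largest $s$ with $f_s\in\Sigma(\X)$ is $s_0=(\sum_{p\neq0}\sqrt{u_p})^2$. It has degree $2^{T-2}$ over $\F$. So $\Delta\geq2^{T-2}$ by (\ref{key}), which proves (\ref{low1}).

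\medskip\noindent
$\bullet$ \emph{The bound (\ref{low2}).} In view of (\ref{low1}) we may assume $\nu:=n+1\geq128$. Let $H(r,e):=\binom{r+e-1}{e}$ and
\[m:=\lceil\nu/(64d)\rceil,\qquad r:=\lfloor(\nu-32m)/2\rfloor\,\geq\,\nu/5,\qquad\kappa:=m\,H(r,d-1).\]
We first embed in $\Sigma$ a class of problems on $\kappa\times\kappa$ matrices.

\begin{lemma}\label{embed}
Let $\A\subset\F\subset\R$ be a field. For $1\leq j\leq14$, let $a_j,b_j$ and $C_j(s)$ be $\kappa\times\kappa$ matrices over $\F$, with $C_j(s)$ affine in $s$. Suppose $s_0$ is the largest $s$ for which some real matrix $\Theta$ satisfies
\begin{equation}\label{model}
\|\Theta\|\leq1,\qquad a_j^T\,\Theta\,b_j=C_j(s)\quad(1\leq j\leq14).
\end{equation}
Then $[\F(s_0):\F]\leq\Delta$.
\end{lemma}

\begin{proof}
Among the $\nu$ variables, choose disjoint blocks $x,y$ of size $r$ and $z_0,\ldots,z_{15},w_0,\ldots,w_{15}$ of size $m$. Link $z_i$ to $w_0$ and $z_0$ to $w_i$ for $1\leq i\leq15$, and link $z_j$ to $w_j$ for $1\leq j\leq14$. Let $\X$ be the union, over all linked pairs, of the coordinate subspaces of the variables $(x,y,z_i,w_j)$. The graph of links has no triangle, so the ideal of $\X$ is generated by monomials of degree at most $2$. Hence Lemma \ref{degen}(a) applies.

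Let $\chi(x)$ be a basis over $\A$ of the forms of degree $d-1$ in $x$, orthonormal for the standard Gaussian measure. The vectors $\xi_i:=z_i\otimes\chi(x)$ and $\eta_j:=w_j\otimes\chi(y)$ each consist of $\kappa$ orthonormal forms of degree $d$. Put $a_0=b_0=a_{15}=b_{15}=I$ and
\begin{align*}
f_s:={}&\sum_{i=0}^{15}\big(|a_i\xi_i|^2+|b_i\eta_i|^2\big)+2\sum_{i=1}^{15}\big(\eta_0^Ta_i\xi_i+\xi_0^Tb_i\eta_i\big)\\
&+2\sum_{j=1}^{14}\xi_j^TC_j(s)\,\eta_j.
\end{align*}
By (\ref{key}), it suffices to show that $f_s\in\Sigma(\X)$ if and only if (\ref{model}) is solvable.

Given a solution, write $\Theta=V_0^TU_0$, where $U_0$ and $V_0$ have orthonormal columns. Put $U_i:=V_0a_i$ and $V_i:=U_0b_i$ for $i\geq1$. Then
\begin{equation}\label{frames}
f_s=\Big|\sum_iU_i\xi_i+\sum_jV_j\eta_j\Big|^2\qquad\text{on }\X.
\end{equation}

Conversely, let $f_s=|h|^2$ on $\X$, with $h$ a vector of forms of degree $d$. The set $\X$ is invariant under scaling of $(z,w)$, and $f_s$ is homogeneous of degree $2$ in $(z,w)$. So we may take $h$ linear in $(z,w)$, with coefficients that are forms in $(x,y)$. The coefficient of a variable from $z_i$ has squared norm independent of $y$. It is therefore bounded in $y$, and so independent of $y$. Likewise the coefficient of a variable from $w_j$ is independent of $x$. Thus (\ref{frames}) holds for some matrices $U_i,V_j$.

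Restricting (\ref{frames}) to a single block and integrating gives $|U_i|=|a_i|$ and $|V_j|=|b_j|$. The products of an entry of $\xi_i$ with an entry of $\eta_j$ are linearly independent, so the linked pairs give
\[V_0^TU_i=a_i,\quad U_0^TV_i=b_i\quad(1\leq i\leq15),\qquad U_j^TV_j=C_j(s)\quad(1\leq j\leq14).\]
Now $|U_{15}-V_0|^2=\kappa-2\kappa+\kappa=0$, and so $V_0^TV_0=V_0^TU_{15}=I$. For $i\geq1$ it follows that $|U_i-V_0a_i|^2=|a_i|^2-2|a_i|^2+|a_i|^2=0$. In the same way $U_0^TU_0=I$ and $V_i=U_0b_i$. Hence $\Theta:=V_0^TU_0$ solves (\ref{model}).
\end{proof}

The large degree comes from the following enumerative problem.

\begin{lemma}\label{fano}
The number $\tau_k$ of $k$-dimensional subspaces of $\C^{3k+2}$ on which four general quadratic forms vanish satisfies $\tau_k\geq e^{0.4k^2}$. These subspaces avoid any prescribed proper subvariety of the Grassmannian.
\end{lemma}

\begin{proof}
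We start from the formula of Debarre and Manivel \cite{dm}. The subspaces are the zeros of a general section of $(\mathrm{Sym}^2\mathcal{S}^*)^{\oplus4}$, where $\mathcal S$ is the tautological bundle. This bundle is globally generated, and its rank $k(2k+2)$ is the dimension of the Grassmannian. So the zeros are simple and avoid a prescribed proper subvariety. Their number is the top Chern number, which is the coefficient of $(x_1\cdots x_k)^{2k+2}$ in the expansion of $\prod_{i\leq j}(x_i+x_j)^4$ in Schur polynomials.

On the unit circle $(x_i+x_j)^2=x_ix_j|x_i+x_j|^2$. Weyl's integration formula thus gives
\[\tau_k=\frac{16^k}{k!}\int\prod_{i<j}|x_i^2-x_j^2|^2\,|x_i+x_j|^2,\]
with respect to normalized Haar measure on the torus. Keep only the points $x_j=e^{\mathrm{i}\theta_j/2}$ with $|\theta_j|<\pi$. Then
\[\tau_k\,\geq\,8^k\,\mathbb{E}\exp\sum_{i<j}g(\theta_i-\theta_j),\qquad g(u):=2\log|1+e^{\mathrm{i}u/2}|\leq\log4,\]
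where the $\theta_j$ are the eigenangles of a Haar unitary $k\times k$ matrix. Their two-point density relative to the uniform probability measure is $k^2-K(\theta-\theta')^2$, where $K(u)=\sin(ku/2)/\sin(u/2)$, and $K^2$ has mean $k$. From $g(u)=2\sum_{j\geq1}(-1)^{j+1}\cos(ju/2)/j$, the mean of $g(\theta-\theta')$ over $(-\pi,\pi)^2$ is $8\pi^{-2}\sum_{j\text{ odd}}j^{-3}\geq0.8$. By Jensen's inequality, $\log\tau_k\geq k\log8+0.4k^2-k\log2$.
\end{proof}

Let $k:=\lfloor(\kappa-8)/12\rfloor\geq\kappa/32$ and $q:=2k+2$. Consider the variety of tuples $(B,(L_j,R_j,W_j)_{1\leq j\leq4})$ with
\[B,W_j\in\C^{q\times k},\qquad L_j\in GL_q,\qquad R_j\in GL_k,\qquad W_j^TW_j=I.\]
It is smooth and irreducible, since each $W_j$ ranges over an orbit of $SO_q(\C)$. Map such a tuple to $(L_j,R_j,B_j)_j$, where $B_j:=B-L_jW_jR_j$. A fibre consists of the $B$ whose graph $\{(u,w):u=Bw\}$ is isotropic for the four forms
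\[\big(L_j^{-1}(u-B_jw)\big)^T\big(L_j^{-1}(u-B_jw)\big)-(R_jw)^T(R_jw).\]
Completing the square shows that a general quadratic form has this shape. By Lemma \ref{fano}, the map is dominant of degree $\tau_k$. Fix a generic real tuple, and let $\F$ be generated over $\A$ by the entries of the $L_j,R_j,B_j$. Then $[\F(B):\F]=\tau_k$.

For $B'\in\R^{q\times k}$, put $W_j':=L_j^{-1}(B'-B_j)R_j^{-1}$. For symmetric $k\times k$ matrices $S_1,\ldots,S_4$, let $\Omega$ be the gradient at $B$ of the function
\[B'\mapsto\sum_j\langle S_j,W_j'^TW_j'\rangle.\]
The point $B$ is a simple solution of the $qk$ equations $W_j'^TW_j'=I$, so $(S_j)\mapsto\Omega$ is a linear bijection. If all $S_j\succ0$, the function is convex, and on $\{B':\|W_j'\|\leq1\text{ for all }j\}$ it is largest at $B$. Then $B$ also maximizes $\langle\Omega,\cdot\rangle$ on this set. Such $\Omega$ fill an open set, so we can choose one which is rational and for which $s_0:=\langle\Omega,B\rangle$ has degree $\tau_k$ over $\F$.

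We now put this maximization in the form (\ref{model}). Let $E_1:=\diag(1,\ldots,k)$ and let $E_2$ be the all-ones matrix. Only scalar matrices commute with both. Taking orthogonal complements, the matrices $[E_1,Y_1]+[E_2,Y_2]$ are exactly those of trace zero. Hence, for a large integer $\mu$, $s_0$ is the largest $s$ for which there is a block diagonal matrix
\[\diag(W_1',W_2',W_3',W_4',Y_1,Y_1',Y_2,Y_2')\]
of operator norm at most $1$ such that
\begin{gather*}
Y_i=Y_i'\quad(i=1,2),\qquad B_j+L_jW_j'R_j=B_1+L_1W_1'R_1\quad(j=2,3,4),\\
\Omega^T(B_1+L_1W_1'R_1)+\mu\sum_{i=1}^2(E_iY_i-Y_i'E_i)=(s/k)\,I.
\end{gather*}
This matrix has size $(12k+8)\times8k$, and we take it as a corner of $\Theta$. That the corner is block diagonal is expressed by eight equations $a^T\Theta b=0$, one for each block row. Each of the six displayed equations contains each block at most once, and so has the form $a^T\Theta b=C(s)$. After padding with zeros, Lemma \ref{embed} gives
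\[\log\Delta\,\geq\,\log\tau_k\,\geq\,0.4\,(\kappa/32)^2.\]

It remains to compare $\kappa^2$ with $N=H(\nu,2d)$. Since $\nu-2r\leq\nu/(2d)+33$,
\begin{align*}
H(\nu,2d)/H(\nu,2d-2)&\leq(1+\nu/d)^2\leq(65m)^2,\\
H(\nu,2d-2)/H(2r,2d-2)&\leq(1+d/r)^{\nu-2r}\leq e^{5/2}(1+5d/\nu)^{33}.
\end{align*}
As $j\mapsto H(r,j)$ is log-concave,
\[H(2r,2d-2)=\sum_jH(r,j)\,H(r,2d-2-j)\leq(2d-1)\,H(r,d-1)^2.\]
So $N=O\big(d(1+d/n)^{33}\kappa^2\big)$, which proves (\ref{low2}). \qed

\subsection{Proof of Theorem \ref{th2}}\label{proof-th2}
We construct a sparse distance geometry problem whose optimal value has large degree, and then draw its graph inside the lattice of monomials.

Let $p\geq3$ be odd and $[p]:=\{1,\ldots,p\}$. The graph $G_p$ has vertices $(t,a,b)$, for $0\leq t\leq p$ and $a,b\in[p]$, and one more vertex $o$ adjacent to all others. For odd $t$, join $(t-1,a,b)$ to every $(t,a,b')$. For even $t$, join it to every $(t,a',b)$. Finally, make the set $T$ of vertices with $t\in\{0,p\}$ a clique. Let $U$ be the set of vertices with $0<t<p$. The graph has at most $4p^4$ edges.

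To edge weights $\omega$ associate the matrix, indexed by $T\cup U$,
\[Y=Y(\omega):=\sum_{uv}\omega_{uv}(e_u-e_v)(e_u-e_v)^T,\qquad e_o:=0.\]
Its diagonal entries and its entries on edges are a system of linear coordinates for $\omega$. Let $Z$ be the Zariski closure of the set of complex $\omega$ such that $Y_{UU}$ is invertible and
\begin{equation}\label{schur}
Y_{TT}=Y_{TU}\,Y_{UU}^{-1}\,Y_{UT}.
\end{equation}
This set is the graph of a rational map, so $Z$ is irreducible.

\begin{lemma}\label{volume}
$\log\deg Z\geq p^4\big(\frac1{96}\log p-O(1)\big)$.
\end{lemma}

\begin{proof}
We compare degree with volume, in the manner of Crofton's formula. Mixing rows and columns alternately is borrowed from the square lattice shuffle \cite{hastad}.

For $1\leq t\leq p$, let $\mathcal{G}_t\cong O(p)^p$ be the group of orthogonal matrices indexed by $[p]^2$ that are block diagonal with respect to the rows of $[p]^2$ if $t$ is odd, and its columns if $t$ is even. Let $\mathfrak{g}_t$ be its Lie algebra. The group $\mathcal{G}:=\prod_t\mathcal{G}_t$ has dimension $m=p^3(p-1)/2\geq p^4/3$. Put $\Phi(O):=O_1\cdots O_p$ and
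\[\mathcal{M}:=\{(\sqrt p\,O,\;p\,\Phi(O)):O\in\mathcal{G}\}\subset\R^{2p^4},\]
where only the entries in the blocks of the $O_t$ are recorded.

We first bound $\vol\mathcal M$ from below. With $g_t:=O_{t+1}\cdots O_p$, the left-translated differential of $\Phi$ is $(A_t)\mapsto\sum_tg_t^TA_tg_t$. So $d\Phi\,d\Phi^*$ is represented by $\Gamma:=\sum_t\Pi_t$, where $\Pi_t$ is the orthogonal projection onto $g_t^T\mathfrak{g}_tg_t$. The operator $\Gamma$ has trace $m$ and rank at most $m$.

Let $O$ be Haar distributed, let $t<p$, and let $A$ be a fixed skew-symmetric matrix. Divide $O_{t+1}AO_{t+1}^T$ into $p\times p$ blocks according to $\mathcal{G}_{t+1}$. Projection onto $\mathfrak{g}_t$ keeps only the diagonal of each block. For a diagonal block this is zero, by skew-symmetry. In any other block all $p^2$ entries have the same mean square. So the projection has mean squared norm at most $|A|^2/p$. For $t<t'$, apply this to an orthonormal basis of $\mathfrak{g}_{t'}$ conjugated by $O_{t+2}\cdots O_{t'}$. It gives $\mathbb{E}\tr\Pi_t\Pi_{t'}\leq m/p^2$, and so $\mathbb{E}\tr\Gamma^2\leq2m$.

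Thus $\tr\Gamma^2\leq4m$ on at least half of $\mathcal{G}$. The eigenvalues of $\Gamma$ that are at least $1/2$ add up to at least $m/2$. By Cauchy--Schwarz, on that half there are at least $m/16$ of them. Also $\vol(\sqrt p\,O(p))\geq\prod_{i=1}^{p-1}\vol(\sqrt p\,S^i)\geq1$. Therefore
\begin{equation}\label{vol1}
\vol\mathcal{M}=\int_{\sqrt p\,\mathcal{G}}\det(I+p\,d\Phi^*d\Phi)^{1/2}\,\geq\,\tfrac12\,(p/2)^{m/32}.
\end{equation}

For an upper bound, let $Z'\subset Z$ be defined by requiring that $Y_{UU}$ have zero diagonal, and that the block $O_t$ of $Y$ between layers $t-1$ and $t$ satisfy $O_t^TO_t=I$ for each $t$. These are linear equations and at most $p^4$ quadratic ones. On $Z'$, the matrix $Y_{UU}$ is block tridiagonal, with an even number of zero diagonal blocks and invertible off-diagonal blocks. So it is invertible, and (\ref{schur}) becomes
\[Y_{TT}=\pm\begin{pmatrix}0&\Phi(O)\\ \Phi(O)^T&0\end{pmatrix}.\]
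Hence $Z'$ is linearly isomorphic to the complexification of $\mathcal{M}$.

Let $\pi:\mathcal{M}\to\R^m$ be a coordinate projection. A regular point of $\pi$ is an isolated point of its complex fibre in $Z'$. By B\'ezout's inequality, each fibre has at most $2^{p^4}\deg Z$ regular points. The image of $\pi$ lies in a ball of radius $\sqrt2\,p^2\leq\sqrt{6m}$, whose volume is at most $11^m$. By the Cauchy--Binet formula, the volume element of $\mathcal{M}$ is at most the sum of the absolute Jacobians of these projections, of which there are at most $4^{p^4}$. The area formula gives $\vol\mathcal{M}\leq8^{p^4}11^m\deg Z$. With (\ref{vol1}), this proves the lemma.
\end{proof}

Let $G$ be the disjoint union of $g:=p^{2n-4}$ copies of $G_p$, and let $E$ be its edge set. Call $\alpha,\beta\in\Z^n$ \emph{neighbors} if $\max_i|\alpha_i-\beta_i|=1$.

\begin{lemma}\label{layout}
Let $n\geq3$. There is a constant $C=C(n)$ such that, for every $p$ and every $J\subset E$, there are disjoint sets $S,S'\subset\{0,\ldots,Cp^2\}^n$ with the following properties.

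{\rm (i)} $S$ is partitioned into nonempty sets $S_u$, indexed by the vertices of $G$, each connected under the neighbor relation. There is exactly one pair $\hat e$ of neighbors between $S_u$ and $S_v$ if $e=uv\in E$, and there are no other pairs between different parts.

{\rm (ii)} The neighbor graph on $S'$ is a cycle with at least $|J|+3$ edges.

{\rm (iii)} For each $e\in J$, an edge $e'$ of this cycle has the same midpoint as $\hat e$. No other two pairs of neighbors in $S\cup S'$ have the same midpoint.
\end{lemma}

\begin{proof}
The points of a lattice box admit a cyclic permutation moving each point by at most $2$: go along the odd positions of a Hamiltonian path and return along the even ones. Let $\sigma$ and $\sigma'$ be such permutations of $[p]$ and $[p]^2$.

We first represent $G_p$ on the sites $[p]^2\times\{0,\ldots,p^2-1\}$. For $1\leq t\leq p$ and over the heights $(t-1)p\leq z<tp$, give $(t,a,b)$ a path of nodes at the sites $(a,b,z)$. Over the same heights, give $(t-1,a,b)$ a path at $(a,\sigma^z(b),z)$ if $t$ is odd, and at $(\sigma^z(a),b,z)$ if $t$ is even. Give each $(t,a,b)\in T$ two more paths over all heights, at $(a,b,z)$ and at $(\sigma'^z(a,b),z)$. Give $o$ a spanning tree of the box. The paths of any one vertex can be joined by edges of length at most $1$. Any two adjacent vertices have nodes at a common site, where we put their edge.

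The $g$ copies of this box tile a cube of side $p^2$ in $\Z^n$. So $G$ is obtained, by contracting connected sets, from a graph $G'$ on this cube with boundedly many nodes per site and edges of bounded length. After splitting nodes, $G'$ has degree at most $3$. Subdivide the edge of $G'$ representing each $e\in J$ by a \emph{crossing node}. Add a closed tour which visits all sites in steps of length at most $2$, and which passes at each site through one new node and all crossing nodes there. After further subdivision, every edge joins equal or adjacent sites, and the number of nodes per site is still bounded.

Replace each site by a unit cube. Draw the edges as axis-parallel polygonal paths with rational vertices, disjoint except at common ends. Let them leave nodes in the directions $\pm e_1,\pm e_2$, with $G'$ along $e_1$ and the tour along $e_2$ at each crossing node. This can be done one cube at a time, after choosing the crossing points on the facets from a fixed finite list, because polygonal arcs do not disconnect a cube of dimension $n\geq3$. Only finitely many routing problems occur. So a dilation by a factor depending only on $n$ puts all vertices of all paths in $10\,\Z^n$.

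Let $S$ and $S'$ be the lattice points on the drawings of $G'$ and of the tour, modified as follows. Delete the corner points of the tour. At a crossing node $c$, delete $c$ from $S'$, move $c+e_1$ from $S$ to $S'$, and add $c+e_1+e_2$ to $S$. For the corresponding $e\in J$, put
\[\hat e:=\{c,\;c+e_1+e_2\},\qquad e':=\{c+e_1,\;c+e_2\}.\]
For $e\notin J$, let $\hat e$ be a unit step in the middle of a segment of its path. Cutting $S$ at the pairs $\hat e$ gives the sets $S_u$, and (i) and (ii) hold. Two pairs of neighbors with a common midpoint consist of four mutual neighbors. Inspection of straight segments, corners, T-junctions and crossings shows that the only such quadruples are the sets $\hat e\cup e'$. This is (iii).
\end{proof}

\noindent
$\bullet$ \emph{A coordinate projection of large degree.} Fix a graded monomial order for the ideal of $Z$. For a set $J_0$ of $\dim Z$ edges of $G_p$, let $\mu(J_0)$ count the monomials in the other variables whose products with all monomials in $\omega_{J_0}$ are standard. Counting standard monomials of large degree gives $\deg Z=\sum_{J_0}\mu(J_0)$; see \cite{stv}. Choose $J_0$ with $\mu(J_0)\geq2^{-4p^4}\deg Z$. Standard monomials are linearly independent on $Z$. So $\omega_{J_0}$ is a transcendence basis of $\C(Z)$, and $[\C(Z):\C(\omega_{J_0})]\geq\mu(J_0)$.

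Let $J\subset E$ be the union of the copies of $J_0$, and let $F:=E\setminus J$. Fix a generic real $\omega\in Z^g$ with $Y_{UU}\succ0$ in each copy. Then $\omega_e\neq0$ for $e\in J$, and
\begin{equation}\label{ext}
[\A(\omega):\A(\omega_J)]\,\geq\,(2^{-4p^4}\deg Z)^g.
\end{equation}

\medskip\noindent
$\bullet$ \emph{A distance problem.} For a configuration of points $(q_u)$ in a Euclidean space, indexed by the vertices of $G$, put $\ell_{uv}:=|q_u-q_v|^2$. By (\ref{schur}), $Y\succeq0$ in each copy. In the language of rigidity theory \cite{connelly}, $\omega$ is a positive semidefinite stress:
\begin{equation}\label{stress}
\sum_{e\in E}\omega_e\ell_e\geq0\qquad\text{for every configuration.}
\end{equation}
In each copy, let $B:=\binom{I}{-Y_{UU}^{-1}Y_{UT}}$, so that $YB=0$. The differential of equation (\ref{schur}) is $\omega'\mapsto B^TY(\omega')B$. Hence the normal space of $Z^g$ at $\omega$ consists of the vectors
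\[\ell_{uv}(Q):=(e_u-e_v)^TBQB^T(e_u-e_v),\]
with one symmetric matrix $Q$ for each copy. They satisfy $\sum_e\omega_e\ell_e(Q)=0$, and they come from a configuration when all $Q\succ0$. Since $\omega_J$ are local coordinates on $Z^g$, the map $Q\mapsto(\ell_e(Q))_{e\in F}$ is a linear bijection. So the positive definite $Q$ have an open image in $\R^F$. Choose a rational $\phi$ in this image such that
\[s_0:=-\sum_{e\in F}\phi_e\,\omega_e\]
generates the extension (\ref{ext}).

By (\ref{stress}), every configuration with $\ell_F=\phi$ has $\sum_{e\in J}\omega_e\ell_e\geq s_0$. Conversely, for each $s>s_0$ there is an \emph{affinely independent} configuration with
\begin{equation}\label{slater}
\ell_F=\phi,\qquad\sum_{e\in J}\omega_e\ell_e<s.
\end{equation}
To obtain it, take $\eta>0$ small and the configuration with $\ell_e(Q)=\phi_e-\eta$ on $F$. Then add, in an orthogonal space, a regular simplex of squared side $\eta$.

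\medskip\noindent
$\bullet$ \emph{The cycle.} Let $d$ be large, and let $p$ be the largest odd integer with $Cp^2\leq d/n$. Take $S,S'$ from Lemma \ref{layout}. Given unit vectors $(v_\alpha)$ and a pair $a=\{\alpha,\beta\}$, write $x_a:=\langle v_\alpha,v_\beta\rangle$. Let $\mathcal{C}$ be the convex set of all vectors $x=(x_a)$ so obtained, where $a$ runs over the edges of the cycle $S'$. We use a supporting hyperplane of $\mathcal C$ to form the sum $\sum_{e\in J}\omega_e\ell_e$.

Fix an edge $a_0$ of the cycle which is not of the form $e'$. For $e\in J$, put $\theta_{e'}:=\arcsin(\lambda/|\omega_e|)$, with $\lambda>0$ small and rational. Give the remaining edges $a\neq a_0$ small positive angles $\theta_a$ with rational sine and cosine. Let $\theta_{a_0}:=\sum_{a\neq a_0}\theta_a<\pi/2$. Near the point $(\cos\theta_a)$, the set $\mathcal{C}$ is defined by the cycle inequality of \cite{bjt},
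\[\arccos x_{a_0}-\sum_{a\neq a_0}\arccos x_a\leq0.\]
Indeed, it is necessary by the triangle inequality on the sphere, and sufficient because a geodesic path can be bent at an interior vertex. At this point the left side has derivative $|\omega_e|/\lambda$ in $x_{e'}$, and $-1/\sin\theta_{a_0}$ in $x_{a_0}$.

By changing signs of the $v_\alpha$, we can change the signs of the $x_a$ with $a\neq a_0$ at will. So $\mathcal{C}$ has a smooth boundary point $x^0$, with an outer normal $\rho$ such that
\[\rho_{e'}=\omega_e\quad(e\in J),\qquad\rho_{a_0}\neq0.\]
Both $x^0$ and $\rho$ have coordinates in $\F:=\A(\omega_e,\cos\theta_{e'}:e\in J)$. This field has degree at most $2^{|J|}\leq2^{4p^4g}$ over $\A(\omega_J)$.

\medskip\noindent
$\bullet$ \emph{The section of $\Sigma_0$.} Consider the following conditions on unit vectors $(v_\alpha)_{\alpha\in S\cup S'}$:
\begin{equation}\label{system}
\begin{array}{ll}
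x_a=1&\text{for neighbors in the same }S_u,\\
x_a=0&\text{for neighbors, one in $S$ and one in }S',\\
x_{\hat e}=1-\eps\phi_e&\text{for }e\in F,\\
x_{\hat e}+x_{e'}=1+x^0_{e'}&\text{for }e\in J,\\
x_{a_0}=x^0_{a_0}-\eps s/\rho_{a_0},&\\
x_a=x_a^0&\text{for the other edges of the cycle.}
\end{array}
\end{equation}
The cube $\{0,\ldots,Cp^2\}^n$ lies in $\Lambda$, and two of its points form a short pair exactly when they are equal or neighbors. Define $f=A_\eps(s)$ as follows. Put $f_{2\alpha}:=1$ for $\alpha\in S\cup S'$. For each equation in (\ref{system}), let $f_{\alpha+\beta}$ be twice its right side, where $\{\alpha,\beta\}$ is a pair on its left side. Let all other coefficients be zero. By Lemma \ref{layout}(iii), $f$ is well defined. Equation (\ref{short}) then says exactly that $v_\alpha=0$ off $S\cup S'$, and that the other $v_\alpha$ are unit vectors satisfying (\ref{system}). So $A_\eps(s)\in\Sigma_0$ if and only if (\ref{system}) is solvable.

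In a solution, $v_\alpha$ takes a single value $v_u$ on each $S_u$. The configuration $q_u:=v_u/\sqrt{2\eps}$ satisfies $x_{\hat e}=1-\eps\ell_e$. Hence $\ell_F=\phi$ and $x_{e'}=x^0_{e'}+\eps\ell_e$, and so
\begin{equation}\label{normal}
\langle\rho,x-x^0\rangle=\eps\Big(\sum_{e\in J}\omega_e\ell_e-s\Big).
\end{equation}
The left side is nonpositive because $x\in\mathcal{C}$. Therefore $s\geq s_0$.

Conversely, let $s>s_0$ and take the configuration in (\ref{slater}). For small $\eps$, its dilate by $\sqrt{2\eps}$ is a simplex of circumradius less than $1$. It can thus be placed on a unit sphere in one more dimension, and this gives the vectors on $S$. The values on the cycle required by (\ref{system}) have the form $x=x^0+\eps w$ with $w$ fixed, and $\langle\rho,w\rangle<0$ by (\ref{normal}). So $x\in\mathcal{C}$ for small $\eps$. Realizing $x$ in an orthogonal space solves (\ref{system}).

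Thus $s_0$ is a transition point. By Lemma \ref{degen}(b), (\ref{key}) and (\ref{ext}),
\[\Delta\,\geq\,[\F(s_0):\F]\,\geq\,(2^{-8p^4}\deg Z)^g.\]
Lemma \ref{volume} now gives $\log\Delta\geq p^{2n}\big(\frac1{96}\log p-O(1)\big)$. As $p^2$ has order $d$ for fixed $n$, this proves the theorem for large $d$. The finitely many remaining values of $d$ are covered by (\ref{low1}). \qed

\end{document}
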